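\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarksnumbered, plainpages]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tN}{\mathbf{N}}
\newcommand{\tS}{\mathbf{S}}

\numberwithin{equation}{section}

\begin{document}

\title[Conciseness from outer commutator words via characters]
{Conciseness on normal subgroups and concise words from outer commutator
words: a short proof via characters}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider an outer commutator word $w$ in $r$ variables.
Fern\'andez-Alcober and Pintonello proved that substituting disjoint
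non-commutator words into $w$ produces a concise word, and that if $w$ takes
only $m$ values on normal subgroups $N_1,\ldots,N_r$ of a group, then these
values generate a finite subgroup of $(m,r)$-bounded order.
We give a short proof of the general theorem behind both results.
It consists in showing that a non-zero homomorphism from the verbal subgroup to
$\R/\Z$ cannot be close to zero on all word values.
In the case of normal subgroups, the resulting bound is
$|w(N_1,\ldots,N_r)|\le f(m)(3r)^m$, where $f$ depends on $m$ alone.
\end{abstract}

\maketitle

\section{\bf Introduction}

The purpose of this note is to give a short proof of the two theorems below,
bounds included.
They are due to Fern\'andez-Alcober and Pintonello, who obtained them for lower
central and derived words in \cite{Fe-Pi1}, and in general in \cite{Fe-Pi2}.

\begin{thmA}
Suppose that $w$ is an outer commutator word in $r$ variables, and that
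$u_1,\ldots,u_r$ are non-commutator words, no two of which share a variable.
Then $w(u_1,\ldots,u_r)$ is concise.
This includes all words $w(x_1^{n_1},\ldots,x_r^{n_r})$ with non-zero integer
exponents.
\end{thmA}

\begin{thmB}
For every outer commutator word $w$ in $r$ variables and every tuple
$\tN=(N_1,\ldots,N_r)$ of normal subgroups of a group, finiteness of the set
$w\{\tN\}$ implies finiteness of the subgroup $w(\tN)$.
\end{thmB}

The notation is that of \cite{Fe-Pi2}.
For a word $w=w(x_1,\ldots,x_r)$ and a tuple $\tS=(S_1,\ldots,S_r)$ of subsets
of a group $G$, we put
\[
w\{\tS\}=\{w(s_1,\ldots,s_r)\mid s_i\in S_i\}
\qquad\text{and}\qquad
w(\tS)=\langle w\{\tS\}\rangle,
\]
abbreviated to $w\{G\}$ and $w(G)$ when $\tS=(G,\ldots,G)$.
One calls $w$ \emph{concise} if $w(G)$ is finite for all groups $G$ with
$w\{G\}$ finite, and \emph{boundedly concise} if moreover $|w(G)|$ is bounded
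in terms of $w$ and $|w\{G\}|$.
An \emph{outer commutator word} is either a variable or the commutator of two
outer commutator words having no variable in common.
A \emph{non-commutator word} is a word in which some variable has non-zero
exponent sum.

Not every word is concise, as Ivanov showed \cite{Iv}.
Conciseness was established by P.\ Hall for non-commutator words and for lower
central words, by Turner-Smith \cite{TS} for derived words, and by Wilson
\cite{Wi} for all outer commutator words.
Fern\'andez-Alcober and Morigi \cite{Fe-Mo}, building on work of Brazil,
Krasilnikov and Shumyatsky \cite{Br-Kr-Sh}, found another proof of Wilson's
theorem, with a bound that does not depend on the word.
Before \cite{Fe-Pi1}, Theorem A was known for $[u_1,u_2]$, by Delizia,
Shumyatsky, Tortora and Tota \cite{De-Sh-To-To}, and for $[u_1,u_2,u_3]$ and
some further families, by Azevedo and Shumyatsky \cite{Az-Sh}.

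The obstacle to a direct induction is that $w=[\alpha,\beta]$ may take finitely
many values while $\alpha$ and $\beta$ take infinitely many.
In \cite{Fe-Pi2} this is overcome by constructing a series from $w(\tN)'$ to
$w(\tN)$.
Each factor comes with an extended word and an extended tuple of subgroups, on
which that word is linear in one component.
The values of the extended words are then written as products of boundedly many
values of $w$ and their inverses, and the factors are bounded one at a time.

We use neither the series nor the extended words, and we need no estimates for
lengths of products.
Instead, the induction carries a single property of the set of values, which we
call \emph{rigidity}: no non-zero homomorphism from the verbal subgroup to
$\R/\Z$ is close to zero on the whole set.
This property does not require the set to be finite, and it passes from two
normal subsets to the set of their commutators (Theorem~\ref{commutator rigid}).
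Finiteness enters only at the end, through the pigeonhole principle and Schur's
Theorem.
In this way we get Theorem~\ref{general}, which is Theorem~1.2 of \cite{Fe-Pi2}
with an explicit bound, and from which Theorems A and B follow.

Several ingredients come from elsewhere.
The three steps in the proof of Theorem~\ref{commutator rigid} were suggested by
the subgroups $[\alpha(\tN),[w(\tN),\beta(\tN)]]$, $[\alpha(\tN),w(\tN)]$ and
$w(\tN)$, around which the series of \cite{Fe-Pi1,Fe-Pi2} are assembled.
The linearity of commutators on suitable sections is already exploited in
\cite{Br-Kr-Sh,Fe-Mo}, and the use of Schur's Theorem is standard in the
subject.
Rigidity is the notion of a Kazhdan set \cite[Section 1.1]{Be-Ha-Va}, restricted
to one-dimensional representations.
The count in Lemma~\ref{rigid finite} is Dirichlet's box argument, as used to
estimate the size of Bohr sets \cite[Section 4.4]{Ta-Vu}.
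What appears to be new is Theorem~\ref{commutator rigid} and its use as the
inductive step for conciseness.

\section{\bf Preliminaries on characters}

By a \emph{character} of a group $H$ we mean a homomorphism from $H$ to the
additive group $\R/\Z$.
Characters are constant on the conjugacy classes of $H$, and the difference of
two characters is again a character.
For $\theta\in\R/\Z$, let $\|\theta\|$ be the distance from a representative of
$\theta$ to the nearest integer, so that
$\|\theta\pm\eta\|\le\|\theta\|+\|\eta\|$.

\begin{defn}
Let $X$ be a subset of a group, and let $k$ be a positive integer.
A character $\chi$ of $\langle X\rangle$ is \emph{$k$-small on $X$} if
$\|\chi(x)\|<1/k$ for all $x\in X$.
The set $X$ is \emph{$k$-rigid} if the only such character is zero.
\end{defn}

The first lemma provides the rigid sets from which the induction starts.

\begin{lem}
\label{powers rigid}
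The following hold:
\begin{enumerate}
\item[(i)]
If all elements $\theta$ of a subgroup of $\R/\Z$ satisfy $\|\theta\|<1/3$, then
the subgroup is zero.
\item[(ii)]
Let $S$ be a subset of a group, and let $n$ be a positive integer.
If $s^{jn}\in S$ for all $s\in S$ and $j\in\Z$, then $S$ is $3n$-rigid.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Otherwise the subgroup contains the class of a real number $t$ with
$0<t<1/3$.
The least multiple of $t$ which is at least $1/3$ lies in $[1/3,2/3)$, a
contradiction.

(ii) Let $\chi$ be $3n$-small on $S$, and let $s\in S$.
Then $\|jn\chi(s)\|=\|\chi(s^{jn})\|<1/3$ for all $j\in\Z$, and so $n\chi(s)=0$
by (i).
Together with $\|\chi(s)\|<1/n$, this forces $\chi(s)=0$.
Hence $\chi=0$.
\end{proof}

We also need Schur's Theorem \cite[10.1.4]{Ro}: \emph{if the centre of a group
$H$ has finite index $t$, then $H'$ is finite, of exponent dividing $t$}.
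As is well known, this bounds $|H'|$ in terms of $t$.
Indeed, $H'$ is generated by at most $t^2$ commutators, so its abelian subgroup
$H'\cap Z(H)$, of index at most $t$, is generated by at most $t^3$ elements, by
Schreier's formula.
Thus $|H'|\le t^{t^3+1}$.
From now on, $f(m)$ denotes the value of this bound at $t=m!$.

\begin{lem}
\label{rigid finite}
Let $X$ be a $k$-rigid normal subset of a group, of finite cardinality $m$, and
let $H=\langle X\rangle$.
Then $|H:H'|\le k^m$ and $|H|\le f(m)k^m$.
\end{lem}

\begin{proof}
Divide $\R/\Z$ into $k$ half-open arcs of length $1/k$.
If two characters of $H$ send each $x\in X$ into the same arc (depending on
$x$), then their difference is $k$-small on $X$, and so they are equal.
Therefore $H$ has at most $k^m$ characters.
Now $H/H'$ is a direct product of finitely many cyclic groups.
An infinite cyclic group has infinitely many characters, and a cyclic group of
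order $d$ has exactly $d$.
It follows that $|H:H'|\le k^m$.

Finally, $H$ acts on $X$ by conjugation with kernel $Z(H)$.
Thus $|H:Z(H)|\le m!$, and $|H'|\le f(m)$.
\end{proof}

\section{\bf Outer commutator words}

We write $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$, so that
\begin{equation}
\label{identities}
[ab,c]=[a,c]^b\,[b,c]
\qquad\text{and}\qquad
[a,bc]=[a,c]\,[a,b]^c.
\end{equation}
If $X$ and $Y$ are normal subsets of a group $G$, then so is
$C=\{[x,y]\mid x\in X,\ y\in Y\}$.
Since $X$ and $Y$ commute elementwise modulo the normal subgroup
$\langle C\rangle$, we have
\begin{equation}
\label{generation}
\langle C\rangle=[\langle X\rangle,\langle Y\rangle].
\end{equation}
The next result is the heart of the proof.

\begin{thm}
\label{commutator rigid}
Let $X$ and $Y$ be normal subsets of a group $G$.
If $X$ is $k$-rigid and $Y$ is $\ell$-rigid, where $k,\ell\ge 3$, then
$C=\{[x,y]\mid x\in X,\ y\in Y\}$ is $(k+\ell)$-rigid.
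\end{thm}

\begin{proof}
Interchanging $X$ and $Y$ replaces $C$ with $C^{-1}$, which does not affect
rigidity, so we may assume that $\ell\le k$.
Let $W=\langle C\rangle$, and let $\chi$ be a character of $W$ that is
$(k+\ell)$-small on $C$.
Then $\chi$ is both $k$-small and $2\ell$-small on $C$.
For every $x\in X$, the formula
\[
\chi_x(h)=\chi([x,h])=\chi(h)-\chi(h^x) \qquad (h\in W)
\]
defines a character of $W$, and $\chi_x$ is $\ell$-small on $C$ because $C$ is a
normal subset.

\smallskip
\emph{Step 1: each $\chi_x$ is invariant under conjugation by
$\langle Y\rangle$.}
Fix $y\in Y$.
It suffices to show that the character of $W$ given by
\[
\varphi(h)=\chi_x(h)-\chi_x(h^y)=\chi_x([y,h])=\chi([x,[y,h]])
\]
is zero.
Since $y^h=y[y,h]$, we get from \eqref{identities} that
\[
[x,y^h]=[x,[y,h]]\,[x,y]^{[y,h]}.
\]
Here $[y,h]\in W$, so applying $\chi$ gives
\[
\varphi(h)=\chi([x,y^h])-\chi([x,y]).
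\]
Both commutators on the right lie in $C$.
Hence $\|\varphi(h)\|<1/\ell\le 1/3$ for \emph{every} $h\in W$, and $\varphi=0$
by Lemma~\ref{powers rigid}(i).

\smallskip
\emph{Step 2: $\chi$ is invariant under conjugation by $\langle X\rangle$.}
Let $x,x'\in X$.
By Step~1, \eqref{identities} and \eqref{generation}, the map
$b\mapsto\chi_x([x',b])$ is a character of $\langle Y\rangle$.
It is $\ell$-small on $Y$, and therefore zero.
As $x'$ is arbitrary, $\chi_x$ vanishes on $C$, and so on $W$.
This says that $\chi(h^x)=\chi(h)$ for all $h\in W$ and $x\in X$, as required.

\smallskip
\emph{Step 3: $\chi=0$.}
Let $y\in Y$.
By Step~2, \eqref{identities} and \eqref{generation}, the map
$a\mapsto\chi([a,y])$ is a character of $\langle X\rangle$.
It is $k$-small on $X$, and therefore zero.
Thus $\chi$ vanishes on $C$, and so on $W$.
\end{proof}

An induction on the number of variables now gives Theorem~1.2 of \cite{Fe-Pi2}.

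\begin{thm}
\label{general}
Suppose that $w$ is an outer commutator word in $r$ variables.
For $i=1,\ldots,r$, let $S_i$ be a normal subset of a group $G$, put
$N_i=\langle S_i\rangle$, and assume that there is a positive integer $n_i$ such
that $g^{n_i}\in S_i$ for all $g\in N_i$.
Write $\tS=(S_1,\ldots,S_r)$ and $\tN=(N_1,\ldots,N_r)$.
If $w\{\tS\}$ has finite cardinality $m$, then
\[
|w(\tN)|\le f(m)\,(3n_1+\cdots+3n_r)^m.
\]
\end{thm}

\begin{proof}
We claim that $w\{\tS\}$, whether finite or not, is a normal subset of $G$ that
generates $w(\tN)$ and is $(3n_1+\cdots+3n_r)$-rigid.
The theorem then follows from Lemma~\ref{rigid finite}.

For $r=1$ we have $w\{\tS\}=S_1$, and the claim holds by
Lemma~\ref{powers rigid}(ii).
For $r>1$, we can number the variables so that
$w=[\alpha(x_1,\ldots,x_q),\beta(x_{q+1},\ldots,x_r)]$, where $\alpha$ and
$\beta$ are outer commutator words and $1\le q<r$.
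By induction, the claim holds for
\[
X=\alpha\{(S_1,\ldots,S_q)\}
\qquad\text{and}\qquad
Y=\beta\{(S_{q+1},\ldots,S_r)\}.
\]
As $\alpha$ and $\beta$ share no variable, we have
$w\{\tS\}=\{[x,y]\mid x\in X,\ y\in Y\}$.
This set is normal, and it is $(3n_1+\cdots+3n_r)$-rigid by
Theorem~\ref{commutator rigid}.
Moreover, by \eqref{generation},
\[
w\{\tN\}\subseteq[\alpha(N_1,\ldots,N_q),\beta(N_{q+1},\ldots,N_r)]
=[\langle X\rangle,\langle Y\rangle]=w(\tS)\le w(\tN),
\]
so that $w(\tS)=w(\tN)$.
\end{proof}

Theorems A and B are contained in the following two corollaries.

\begin{cor}
Suppose that $w$ is an outer commutator word in $r$ variables, and that
$u_1,\ldots,u_r$ are non-commutator words, no two of which share a variable.
Then $v=w(u_1,\ldots,u_r)$ is boundedly concise.
More precisely, let $n_i>0$ be the absolute value of a non-zero exponent sum of
a variable in $u_i$.
If $v$ takes $m$ values in a group $G$, then
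$|v(G)|\le f(m)(3n_1+\cdots+3n_r)^m$.
\end{cor}

\begin{proof}
Each $S_i=u_i\{G\}$ is a normal subset of $G$.
Substituting $g$ or $g^{-1}$ for the chosen variable of $u_i$, and $1$ for the
others, shows that $g^{n_i}\in S_i$ for all $g\in G$.
Since the $u_i$ share no variables, $v\{G\}=w\{\tS\}$, and
Theorem~\ref{general} applies.
\end{proof}

\begin{cor}
If an outer commutator word $w$ in $r$ variables takes $m$ values on a tuple
$\tN=(N_1,\ldots,N_r)$ of normal subgroups of a group, then
$|w(\tN)|\le f(m)(3r)^m$.
\end{cor}

\begin{proof}
Take $S_i=N_i$ and $n_i=1$ in Theorem~\ref{general}.
\end{proof}

\end{document}
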